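\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\kw}{K_{w*}}
\newcommand{\ten}{\mathbin{\tilde{\otimes}_\epsilon}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\Large\bf Injective tensor products\\ of $c_0$-saturated spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Leung proved that $E\ten F$ is $c_0$-saturated when $E$ is isomorphically
polyhedral and $F$ is $c_0$-saturated, and asked whether $c_0$-saturation of
both factors is enough. We show that it is not. The results are:
(1) the $\ell^p$-versions $JH_p$ of the James Hagler space are
$c_0$-saturated, and $JH_p\ten JH_q$ is $c_0$-saturated if $1/p+1/q>1$, but
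contains every separable Banach space otherwise;
(2) every space with separable dual embeds into $E\ten E$ for some
$c_0$-saturated $E$ with separable dual, and there are counterexamples with
unconditional bases;
(3) every non-Asplund space $E$ has a $c_0$-saturated partner $F$ for which
$E\ten F$ is not $c_0$-saturated.
We also extend Leung's theorem to a dichotomy valid for arbitrary $F$.
\end{abstract}

A Banach space is called {\em $c_0$-saturated} when $c_0$ embeds into each of
its infinite dimensional closed subspaces. By the main theorem of Leung
\cite{L2}, the space $\kw(E',F)$, and with it the injective tensor product
$E\ten F$, has this property provided that $E$ is isomorphically polyhedral
and $F$ is $c_0$-saturated. Leung asked whether it suffices that both spaces
be $c_0$-saturated, and he verified this when both are the James Hagler space
$JH$. Later work has dealt with property (u) in $JH\ten JH$ \cite{L3},
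polyhedral norms on injective tensor products \cite{S}, projective tensor
products of $C(K)$ spaces \cite{GS,C}, and the related property of
subprojectivity \cite{OS,GP}. To our knowledge the problem itself has remained
open. Here we solve it in the negative.

We start in \S1 on the positive side. If $E$ is isomorphically polyhedral, or
merely has a continuous bump function depending locally on finitely many
coordinates, and $F$ is arbitrary, then a separable subspace of $\kw(E',F)$
either contains $c_0$ or embeds into a finite power of $F$. In \S2 we decide
exactly which tensor products of the spaces $JH_p$ are $c_0$-saturated. In
particular, $JH_2$ is $c_0$-saturated while $JH_2\ten JH_2$ contains $C[0,1]$.
In \S3 we show that the answer stays negative for factors with separable duals
or unconditional bases. In \S4 we prove a partial converse to Leung's theorem:
if $E\ten F$ is $c_0$-saturated for every $c_0$-saturated $F$, then $E$ is an
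Asplund space. Thus even $JH$ cannot take the place of the polyhedral factor.

Spaces are real and subspaces are closed. Unexplained terms are as in
\cite{LT}. We write $U_E$ for the closed unit ball of $E$, $[x_n]$ for the
closed linear span of $(x_n)$, and $p'$ for the exponent conjugate to $p$. The
compact weak*-weakly continuous operators from $E'$ to $F$ form the space
$\kw(E',F)$. It contains $E\ten F$, and $T\mapsto T'$ maps it isometrically
onto $\kw(F',E)$. A space is {\em Asplund} if its separable subspaces have
separable duals. We use freely the fact that a finite direct sum of
$c_0$-saturated spaces is $c_0$-saturated \cite[Lemma 1]{L2}.

\section{Tensor products with a polyhedral factor}

A space is {\em isomorphically polyhedral} if, for some equivalent norm, all
finite dimensional sections of its unit ball are polytopes. A function
$\varphi:E\to\R$ {\em depends locally on finitely many coordinates} if for
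each point there are an open neighborhood $V$ and finitely many members of
$E'$ such that $\varphi(u)=\varphi(v)$ whenever $u,v\in V$ and these
functionals vanish at $u-v$. If $\varphi$ is also continuous, has bounded
support, and is not identically zero, we call it an {\em LFC bump}. The first
lemma is well known.

\begin{lem}\label{bump}
A separable isomorphically polyhedral space has an LFC bump.
\end{lem}

\begin{proof}
By a theorem of Fonf \cite{F}, there is a bounded sequence $(w_n)$ in $E'$
such that $\|x\|_0=\sup_n|w_n(x)|$ is an equivalent norm and the supremum is
always attained. Put $|x|=\sup_n(1+1/n)|w_n(x)|$. If $x\ne0$, then
$|x|>(1+1/N)\|x\|_0$ for some $N$. This inequality persists near $x$, so there
$|\cdot|$ depends only on $w_1,\dots,w_N$. Take
$\varphi(x)=\min\{1,\max\{0,2-|x|\}\}$.
\end{proof}

The next proof adapts to operators the method by which Pechanec, Whitfield and
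Zizler \cite{PWZ} obtained copies of $c_0$ from local dependence on finitely
many coordinates.

\begin{thm}\label{dich}
Suppose that $E$ has an LFC bump, $F$ is any Banach space, and $Y$ is a
subspace of $\kw(E',F)$. Then either $Y$ contains a copy of $c_0$, or there
are $x_1',\dots,x_N'\in E'$ such that $S\mapsto(Sx_1',\dots,Sx_N')$ is an
isomorphism of $Y$ into $F^N$.
\end{thm}

\begin{proof}
Assume that both alternatives fail. Take an LFC bump $\varphi$ with
$\varphi(0)=1$ which vanishes outside $R\,U_E$. For $T_1,\dots,T_n\in Y$, the
set
\[
C(T_1,\dots,T_n)=\Big\{\sum_{i=1}^n\theta_iT_i'y':\ \theta_i=\pm1,\
y'\in U_{F'}\Big\}
\]
is norm compact in $E$. Call $(T_1,\dots,T_n)$ {\em permitted} if
$\varphi>1/2$ on this set. In that case $\|\sum\theta_iT_i\|\le R$ for all
signs, so also $\|T_n\|\le R$. The empty sequence is permitted, and a
permitted sequence remains so when $0$ is appended. Hence we may choose
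$T_1,T_2,\dots$ so that every initial part is permitted and
\begin{equation}\label{greedy}
\|T_{n+1}\|\ge\tfrac12\sup\{\|S\|: S\in Y,\ (T_1,\dots,T_n,S)
\text{ is permitted}\}.
\end{equation}
Since $Y$ does not contain $c_0$, the series $\sum T_n$ converges
unconditionally by the Bessaga--Pe{\l}czy\'nski theorem. Its signed partial
sums therefore form a relatively compact set of compact operators. Put
$C_n=C(T_1,\dots,T_n)$. It follows that the closure $C$ of $\bigcup_nC_n$ is
compact.

Cover $C$ by finitely many open sets on each of which $\varphi$ depends on
finitely many functionals. Using a Lebesgue number of this cover, we obtain
$\delta>0$ and linearly independent $x_1',\dots,x_N'\in E'$ such that, with
$Z=\bigcap_i\ker x_i'$,
\begin{equation}\label{flat}
\varphi(u+z)=\varphi(u)\quad\text{if }\ \operatorname{dist}(u,C)\le\delta,\
z\in Z,\ \|z\|\le2\delta .
\end{equation}
Let $Qx=\sum_ix_i'(x)u_i$ be a projection on $E$ with kernel $Z$.

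Fix $n$. Choose $0<\eta<\delta$ so that $\varphi>1/2$ at all points within
distance $\eta$ of $C_n$. We have $\|QS'\|\le\sum_i\|u_i\|\,\|Sx_i'\|$ for
$S\in Y$. As the second alternative fails, there is $S\in Y$ with
$\|S\|=\delta$ and $\|QS'\|\le\eta$. For $c\in C_n$ and $y'\in U_{F'}$, the
vector $(I-Q)S'y'$ lies in $Z$ and has norm at most $2\delta$. By
(\ref{flat}),
\[
\varphi(c\pm S'y')=\varphi(c\pm QS'y')>1/2 .
\]
So $(T_1,\dots,T_n,S)$ is permitted, and (\ref{greedy}) gives
$\|T_{n+1}\|\ge\delta/2$. This holds for all $n$, contrary to the convergence
of $\sum T_n$.
\end{proof}

\begin{cor}\label{pos}
Suppose that every separable subspace of $E$ has an LFC bump, as is the case
when $E$ is isomorphically polyhedral. Then for any $F$, each separable
subspace of $\kw(E',F)$ contains $c_0$ or embeds into some $F^N$. In
particular, $\kw(E',F)$ is $c_0$-saturated whenever $F$ is.
\end{cor}

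\begin{proof}
If $Y$ is separable, the ranges of the operators $T'$, $T\in Y$, lie in a
separable subspace $E_0$ of $E$. Thus $Y$ is isometric to a subspace of
$\kw(E_0',F)$, and Theorem \ref{dich} applies.
\end{proof}

\section{The spaces $JH_p\ten JH_q$}

The space $JH$ was introduced by Hagler \cite{H}. Leung showed that
$JH\ten JH$ does not contain $\ell^1$ \cite{L1}, and then that it is
$c_0$-saturated \cite{L2}. In contrast, the injective square of the James tree
space does contain $\ell^1$, as observed by Ruess (see \cite{Ru,L1}). Our
examples combine Hagler's admissible families of segments, which produce
$c_0$, with the $\ell^2$-sums and diagonal tensors behind Ruess's observation.
For use in \S3 and \S4, we allow general trees and weights.

Let $D_1,D_2,\dots$ be finite sets, and let $\Gamma$ be a non-empty closed
subset of $\prod_jD_j$. For $\gamma\in\Gamma$, write
$\gamma|j=(\gamma(1),\dots,\gamma(j))$. These finite sequences, for $j\ge1$,
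are the {\em nodes} of a tree $\T$, ordered by extension. The node
$t=\gamma|j$ has {\em level} $|t|=j$. We identify $\gamma$ with the
{\em branch} $\{\gamma|j:j\ge1\}$. A finite set $\{\gamma|j:m\le j\le n\}$,
where $1\le m\le n$, is an {\em $m$-$n$ segment}. A family of segments is
{\em admissible} if its members are pairwise disjoint $m$-$n$ segments for one
pair $m,n$. Disjointness here just means that the first nodes are distinct.
For functions $\phi,x$ on $\T$, one of them finitely supported, put
$\phi x=\sum_t\phi(t)x(t)$. Segments and branches are identified with their
indicator functions.

A {\em weight} is a function $\omega$ from the segments into $(0,1]$ such that
$\omega(R)\le\omega(S)$ when $R\subseteq S$. For $1\le p<\infty$, let
$H_p(\omega)$ be the completion of the finitely supported functions on $\T$ in
the norm
\[
\|x\|=\sup\Big\{\Big(\sum_l\Big|\frac{S_lx}{\omega(S_l)}\Big|^p\Big)^{1/p}:
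\{S_l\}\text{ is admissible}\Big\}.
\]
When $D_1$ is a singleton, $D_j=\{0,1\}$ for $j\ge2$, and $\omega=1$, we
denote this space by $JH_p$. Thus $JH_1=JH$.

Every branch is a functional of norm at most $1$ on $H_p(\omega)$. Since
$\omega$ is monotone, restriction to the levels in an interval $I$ is a
contractive projection $P_I$. Each level spans a weighted $\ell^p$-space, so
the unit vectors $e_t$, listed level by level, form a basis. The norm is
determined by the set
\[
W_p(\omega)=\Big\{\sum_lc_l\frac{S_l}{\omega(S_l)}:\{S_l\}
\text{ is admissible},\ \|(c_l)\|_{p'}\le1\Big\}.
\]
Its weak* closure $K_p(\omega)$ is also its closure for pointwise convergence
on $\T$.

\begin{lem}\label{closure}
Each member of $K_p(\omega)$ agrees, off a finite set of nodes, with a linear
combination of finitely many branches.
\end{lem}

\begin{proof}
Let $w=\lim w_i$, where $w_i\in W_p(\omega)$ is built from $m_i$-$n_i$
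segments. If $(m_i)$ is unbounded, then $w=0$. Otherwise we may take $m_i=m$
for all $i$. The number of segments in $w_i$ is then bounded, and their
coefficients are bounded by $\max_{|t|=m}1/\omega(\{t\})$. Along a
subsequence, the number of segments is constant, the coefficients converge,
and each segment converges pointwise, either to a segment or to a branch with
its first $m-1$ nodes removed.
\end{proof}

As in \cite{L2}, copies of $c_0$ will come from Elton's theorem \cite{E}: in a
space $Y$ not containing $c_0$, a series $\sum y_n$ converges unconditionally
if $\sum|y'(y_n)|<\infty$ for every extreme point $y'$ of $U_{Y'}$. We use it
in the following form.

\begin{thm}[Elton]\label{elton}
Let $K\subseteq U_{X'}$ be weak* compact, with $\|x\|=\sup_{x'\in K}|x'(x)|$
for all $x\in X$. If $0<\inf\|x_n\|\le\sup\|x_n\|<\infty$ and
$\sum|x'(x_n)|<\infty$ for all $x'\in K$, then $[x_n]$ contains a copy of
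$c_0$.
\end{thm}

Indeed, by Milman's theorem the extreme points of the dual ball of $[x_n]$ are
restrictions of members of $K\cup(-K)$.

We now give a several variable version of the diagonalization arguments of
\cite{H} and \cite[\S3]{L2}. A {\em hyperplane} of $\Gamma^k$ is a set
obtained by fixing one of the $k$ variables; it is identified with
$\Gamma^{k-1}$. A subset of $\Gamma^k$ is {\em $m$-diagonal} if any two
distinct points $(\gamma_i)$, $(\xi_i)$ in it satisfy $\gamma_i|m\ne\xi_i|m$
for every $i\le k$. We define {\em thin} sequences in $C(\Gamma^k)$ by
induction. For $k=0$, they are the bounded scalar sequences. For $k\ge1$, a
bounded sequence $(f_n)$ is thin if
\begin{itemize}
\item[(a)] there are integers $m_n\to\infty$ such that, for each $\ep>0$, the
$m_n$-diagonal subsets of $\{|f_n|\ge\ep\}$ have cardinality bounded
independently of $n$;
\item[(b)] its restriction to each hyperplane is thin.
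\end{itemize}
Subsequences of thin sequences are thin. For $k=1$, condition (b) is
automatic.

\begin{lem}\label{thin}
A thin sequence $(f_n)$ in $C(\Gamma^k)$ has a pointwise convergent
subsequence. If $f_n\to0$ pointwise, it has a subsequence $(g_j)$ with
$\sum_j|g_j|<\infty$ everywhere.
\end{lem}

\begin{proof}
Let $k\ge1$, fix $\ep>0$, and put $V_n=\{|f_n|\ge\ep\}$. We first show that,
after passing to a subsequence,
\begin{itemize}
\item[($*$)] there is a finite union $H$ of hyperplanes such that every
compact set disjoint from $H$ is disjoint from $V_n$ for all large $n$.
\end{itemize}
Let $A_n$ be a maximal $m_n$-diagonal subset of $V_n$. By (a), we may assume
that all $A_n$ have the same cardinality and that their points, suitably
listed, converge. Let $H$ be the union of the hyperplanes through the limit
points. By maximality, each $(\gamma_i)\in V_n$ satisfies
$\gamma_i|m_n=\xi_i|m_n$ for some $(\xi_i)\in A_n$ and some $i$. So any limit
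of points taken from sets $V_n$ with $n\to\infty$ lies in $H$. This gives
($*$).

The first assertion is proved by induction on $k$, the case $k=0$ being clear.
Apply ($*$) with $\ep=1,1/2,1/3,\dots$ and diagonalize. The resulting
subsequence tends to $0$ outside a countable union of hyperplanes. By (b) and
the inductive hypothesis, a further diagonal subsequence converges on all of
these hyperplanes too.

Now let $f_n\to0$ pointwise. We claim that for each $\ep>0$ there is a
subsequence along which no point belongs to more than $k$ of the sets $V_n$.
For $k=0$ this is clear. For $k\ge1$, arrange ($*$). Applying the inductive
hypothesis to the finitely many hyperplanes in $H$, we may also assume that no
point of $H$ lies in $k$ of the sets $V_n$. Suppose that $n_1<\dots<n_j$ have
been chosen. The points lying in at least $k$ of $V_{n_1},\dots,V_{n_j}$ form
a compact set disjoint from $H$. Choose $n_{j+1}>n_j$ so that $V_{n_{j+1}}$
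misses this set. The subsequence $(f_{n_j})$ proves the claim.

Finally, assume that $|f_n|\le1$. Apply the claim with $\ep=2^{-i}$ for
$i=1,2,\dots$ in turn, and let $(g_j)$ be the diagonal subsequence. At any
point, at most $i-1+k$ of the numbers $|g_j|$ are $\ge2^{-i}$. Hence
$\sum_j|g_j|\le\sum_{i\ge1}(i-1+k)2^{1-i}<\infty$.
\end{proof}

For the next three results, fix $1\le p_1,\dots,p_k<\infty$ and put
\[
X=H_{p_1}(\omega)\ten\cdots\ten H_{p_k}(\omega),\qquad
\sigma=\sum_{i=1}^k\frac1{p_i'},\qquad Q_I=P_I\otimes\cdots\otimes P_I .
\]
Call a sequence $(u_n)$ in $X$ a {\em block sequence} if $u_n=Q_{I_n}u_n$ for
some finite intervals $I_1<I_2<\cdots$. For $u\in X$, define a function on
$\Gamma^k$ by
$\hat u(\gamma_1,\dots,\gamma_k)=\la u,\gamma_1\otimes\cdots\otimes\gamma_k\ra$.

\begin{lem}\label{blockthin}
If $\sigma<1$ and $(u_n)$ is a bounded block sequence in $X$, then
$(\hat u_n)$ is thin.
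\end{lem}

\begin{proof}
The functions $\hat u_n$ are locally constant and uniformly bounded. Put
$m_n=\min I_n$. Let $(\gamma_1^l,\dots,\gamma_k^l)$, $l\le N$, be an
$m_n$-diagonal subset of $\{|\hat u_n|\ge\ep\}$, and let $\theta_l$ be the
sign of $\hat u_n$ at the $l$th point. Let $S_i^l$ be the part of $\gamma_i^l$
on the levels in $I_n$. For each $i$, the family $\{S_i^l:l\le N\}$ is
admissible. So $\sum_l\pm S_i^l$ has norm at most $N^{1/p_i'}$ in
$H_{p_i}(\omega)'$. Take independent symmetric random signs $r_{i,l}$ for
$i<k$, and put $r_{k,l}=\theta_l\prod_{i<k}r_{i,l}$. On averaging, only the
terms with the same index $l$ in all factors survive. Thus
\[
N\ep\le\sum_l|\hat u_n(\gamma_1^l,\dots,\gamma_k^l)|
=\mathbb{E}\Big\la u_n,\bigotimes_{i=1}^k\sum_lr_{i,l}S_i^l\Big\ra
\le\|u_n\|N^\sigma .
\]
Since $\sigma<1$, this proves (a). Applying a fixed branch to one factor turns
$(u_n)$ into a bounded block sequence in the product of the other factors. So
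(b) follows by induction on $k$.
\end{proof}

\begin{thm}\label{sat}
If $\sigma<1$, then $X$ is $c_0$-saturated. In particular, every space
$H_p(\omega)$ is $c_0$-saturated.
\end{thm}

\begin{proof}
We use induction on $k$, the empty product being $\R$. Let $Y$ be an infinite
dimensional subspace of $X$. Given $m$, let $A_i$ be the operator on $X$ which
applies $P_{[1,m]}$ to the $i$th factor. Its range is isomorphic to a finite
direct sum of copies of the product of the other factors, so it is
$c_0$-saturated. If $u\mapsto(A_1u,\dots,A_ku)$ is bounded below on $Y$ for
some $m$, then $Y$ contains $c_0$. Assume that this happens for no $m$. For
all $u\in X$,
\[
\|u-Q_{(m,\infty)}u\|\le\sum_i\|A_iu\|\quad\text{and}\quad
\lim_nQ_{(m,n]}u=Q_{(m,\infty)}u .
\]
Hence there are unit vectors $y_n\in Y$ and finite intervals $I_1<I_2<\cdots$
such that $u_n=Q_{I_n}y_n$ satisfies $\|y_n-u_n\|\le4^{-n}$.

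By Lemmas \ref{thin} and \ref{blockthin}, we may assume that $(\hat u_n)$
converges pointwise. Then $v_n=u_{2n}-u_{2n-1}$ is a bounded block sequence
with $\hat v_n\to0$ pointwise. The same two lemmas give an infinite set $M$
such that $\sum_{n\in M}|\hat v_n|<\infty$ on $\Gamma^k$. By Lemma
\ref{closure}, $\sum_{n\in M}|\la v_n,w\ra|<\infty$ for all $w$ in
\[
K=\{w_1\otimes\cdots\otimes w_k:w_i\in K_{p_i}(\omega)\}.
\]
This set is weak* compact and determines the norm of $X$. The vectors
$z_n=y_{2n}-y_{2n-1}$ satisfy $\sum\|z_n-v_n\|<\infty$, so they have the same
summability property. Moreover $\|v_n\|\ge\|Q_{I_{2n}}v_n\|=\|u_{2n}\|$, whence
$1/2\le\|z_n\|\le2$. By Theorem \ref{elton}, $Y$ contains $c_0$.
\end{proof}

\begin{lem}\label{diag}
If $\sigma\ge1$, then for each finitely supported $d:\T\to\R$,
\[
\Big\|\sum_td(t)\,e_t\otimes\cdots\otimes e_t\Big\|_X
=\sup_S\frac{|Sd|}{\omega(S)^k},
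\]
where $S$ runs over all segments.
\end{lem}

\begin{proof}
Let $u$ be the tensor on the left and $L$ the supremum on the right. Testing
$u$ against the $k$th tensor power of $S/\omega(S)$ gives $\|u\|\ge L$.

Conversely, let $w_i\in W_{p_i}(\omega)$ be built from an admissible family of
$m_i$-$n_i$ segments, and put $m=\max_im_i$. Let $B$ be the set of nodes of
level $m$ which are covered by all $k$ families. For $s\in B$, let $S_i(s)$ be
the segment of the $i$th family through $s$, and let $c_i(s)$ be its
coefficient in the definition of $W_{p_i}(\omega)$. Distinct $s$ give distinct
segments, so $\|(c_i(s))_{s\in B}\|_{p_i'}\le1$. The nodes covered by all $k$
families form the disjoint union of the segments $R(s)=\bigcap_iS_i(s)$,
$s\in B$. Since $\omega(R(s))\le\omega(S_i(s))$,
\[
|\la u,w_1\otimes\cdots\otimes w_k\ra|
=\Big|\sum_{s\in B}R(s)d\,\prod_i\frac{c_i(s)}{\omega(S_i(s))}\Big|
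\le L\sum_{s\in B}\prod_i|c_i(s)| .
\]
As $\sigma\ge1$, there are $q_i\ge p_i'$ with $\sum1/q_i=1$. By H\"older's
inequality with these exponents, the last sum is at most $1$.
\end{proof}

\begin{thm}\label{main}
Let $1\le p_1,\dots,p_k<\infty$. The space $JH_{p_1}\ten\cdots\ten JH_{p_k}$
is $c_0$-saturated if $\sum1/p_i>k-1$. Otherwise it contains an isomorphic
copy of every separable Banach space.
\end{thm}

\begin{proof}
The stated inequality means that $\sigma<1$, so the first part is contained in
Theorem \ref{sat}. Let $\sigma\ge1$. Here $\Gamma$ is the Cantor set, which we
give its usual product probability. For a locally constant $f\in C(\Gamma)$,
let $f_t$ be the mean of $f$ over the branches through $t$. Put
$d(t)=f_t-f_{t^-}$, where $t^-$ is the predecessor of $t$, and $f_{t^-}=0$ if
$t$ is the root. Then $d$ is finitely supported and depends linearly on $f$.
If $S$ runs from $s$ to $t$, then $Sd=f_t-f_{s^-}$. Hence
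\[
\|f\|_\infty\le\sup_S|Sd|\le2\|f\|_\infty .
\]
By Lemma \ref{diag}, $C(\Gamma)$ embeds into the tensor product. Every
separable space embeds into $C(\Gamma)$.
\end{proof}

Taking all exponents equal to $(k+1)/k$, we obtain the following. The case
$k=1$, where the space is $JH_2$, solves Leung's problem.

\begin{cor}
For each $k\ge1$ there is a Banach space with a basis whose first $k$
injective tensor powers are $c_0$-saturated, and whose $(k+1)$st injective
tensor power contains $C[0,1]$.
\end{cor}

\section{Factors with separable dual}

The spaces $JH_p$ have non-separable duals, unlike separable polyhedral
spaces. One might hope that this is the only cause of the failure. If $E'$ and
$F'$ are separable, then so is $(E\ten F)'$ (see \cite{Ru}), and all subspaces
of $E\ten F$ have separable duals. We show that $c_0$-saturation of $E$ and
$F$ imposes no further restriction on these subspaces.

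First we need a criterion for spaces with unconditional bases. Let $\Phi$ be a
set of non-negative finitely supported functions on $\T$ with
$0<\sup_{\phi\in\Phi}\phi(t)<\infty$ for each $t$. Let $G_\Phi$ be the
completion of the finitely supported functions in the norm
$\|y\|=\sup_{\phi\in\Phi}\phi|y|$. The vectors $e_t$ form a $1$-unconditional
basis of $G_\Phi$. As before, a block sequence is a sequence supported on
successive finite intervals of levels.

\begin{lem}\label{lattice}
The space $G_\Phi$ is $c_0$-saturated provided that
\begin{itemize}
\item[\rm(i)] each function in the pointwise closure $\overline\Phi$ is
majorized by a finite sum of branches, repetitions being allowed;
\item[\rm(ii)] the span of each normalized block sequence contains unit
vectors $v_n$ with $\sum_n\gamma|v_n|<\infty$ for all $\gamma\in\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
The set $K=\{\psi:|\psi|\le\phi\text{ for some }\phi\in\overline\Phi\}$ is a
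weak* compact subset of the dual ball which determines the norm. By (i), (ii)
and Theorem \ref{elton}, the closed span of each normalized block sequence
contains $c_0$. Every infinite dimensional subspace contains a basic sequence
equivalent to a normalized block sequence.
\end{proof}

Now let $X$ be a space with a normalized bimonotone shrinking basis $(x_j)$,
with coordinate functionals $(x_j')$. We code $U_{X'}$ by a tree. Let $D_j$
consist of the odd multiples of $2^{-j-2}$ in $[-1,1]$, and put
\[
\Gamma=\Big\{\gamma\in\prod_jD_j:\Big\|\sum_{j\le n}\gamma(j)x_j'\Big\|\le1
\text{ for all }n\Big\}.
\]
Since the basis is shrinking, $x_\gamma'=\sum_j\gamma(j)x_j'$ converges in norm
for each $\gamma\in\Gamma$. Let $\|x'\|\le3/4$, and replace each $x'(x_j)$ by
a nearest point of $D_j$. This changes $x'$ by at most $\sum_j2^{-j-2}=1/4$ in
norm, so it produces a member of $\Gamma$. Consequently
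\begin{equation}\label{norming}
\sup_{\gamma\in\Gamma}|x_\gamma'(x)|\ge\|x\|/2\qquad(x\in X).
\end{equation}
For a node $t$, let $b(t)$ be its last entry. Note that $b(t)\ne0$. Put
\[
\nu(S)=\Big\|\sum_{t\in S}b(t)x_{|t|}'\Big\| .
\]
By bimonotonicity, $\nu$ is a weight, and so is $\sqrt\nu$. Write $\gamma[I]$
for the part of $\gamma$ on the levels in $I$. The convergence of the series
$x_\gamma'$ gives
\begin{equation}\label{tails}
\nu(\gamma[I_n])\to0\qquad\text{for all }\gamma\in\Gamma
\text{ and all finite intervals }I_1<I_2<\cdots .
\end{equation}

\begin{thm}\label{sep}
{\rm(a)} If $X'$ is separable, there is a $c_0$-saturated space $E$ with a
shrinking basis such that $X$ embeds into $E\ten E$.

\noindent{\rm(b)} If $X$ has a shrinking unconditional basis, there is a
$c_0$-saturated space $G$ with an unconditional basis such that $X$ embeds
into $G\ten G$.
\end{thm}

\begin{proof}
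(a) By Zippin's theorem \cite{Z}, a space with separable dual embeds into one
with a shrinking basis. After renorming, we may thus assume that $X$ is as
above. Let $E=H_2(\sqrt\nu)$, which is $c_0$-saturated by Theorem \ref{sat}.
If $(y_n)$ is a bounded block sequence in $E$, supported on the intervals
$I_n$, then (\ref{tails}) gives
\begin{equation}\label{null}
|\gamma y_n|\le\nu(\gamma[I_n])^{1/2}\|y_n\|\to0\qquad(\gamma\in\Gamma).
\end{equation}
By Lemma \ref{closure}, $(y_n)$ tends to $0$ pointwise on the compact norming
set $K_2(\sqrt\nu)$. By dominated convergence it is weakly null. So the basis
of $E$ is shrinking.

For a finite sum $x=\sum a_jx_j$, put $d(t)=a_{|t|}b(t)$ and
$Jx=\sum_td(t)e_t\otimes e_t$. By Lemma \ref{diag},
$\|Jx\|=\sup_S|Sd|/\nu(S)$. The definition of $\nu$ gives
$|Sd|\le\nu(S)\|x\|$. On the other hand, $\nu\le1$, and $Sd=x_\gamma'(x)$ when
$S$ is a long enough initial segment of $\gamma$. With (\ref{norming}), we
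obtain
\[
\|x\|/2\le\|Jx\|_{E\ten E}\le\|x\| .
\]

(b) We may take $(x_j)$ to be normalized and $1$-unconditional. Let $\Phi$
consist of the non-negative members of $W_2(\sqrt\nu)$, and let $G=G_\Phi$.
Thus $\|y\|_G=\|\,|y|\,\|_E\ge\|y\|_E$. Condition (i) of Lemma \ref{lattice}
follows from Lemma \ref{closure}. If $(y_n)$ is a normalized block sequence in
$G$, then $(|y_n|)$ is one in $E$. The functions $\gamma\mapsto\gamma|y_n|$
form a thin sequence by Lemma \ref{blockthin}, and tend to $0$ by
(\ref{null}). Lemma \ref{thin} yields condition (ii). So $G$ is
$c_0$-saturated.

Clearly $\|Jx\|_{G\ten G}\ge\|Jx\|_{E\ten E}\ge\|x\|/2$. If
$|\psi_i|\le\phi_i\in\Phi$ for $i=1,2$, then Lemma \ref{diag} and the
unconditionality of $(x_j)$ give
\[
|\la Jx,\psi_1\otimes\psi_2\ra|\le\sum_t|d(t)|\phi_1(t)\phi_2(t)
\le\sup_S\frac{S|d|}{\nu(S)}\le\|x\| .
\]
Such functionals $\psi_i$ determine the norm of $G$. Hence
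$\|Jx\|_{G\ten G}\le\|x\|$.
\end{proof}

\section{Factors with non-separable dual}

So far we have constructed both factors. We now let one of them be given.
Throughout this section, $E$ does not contain $\ell^1$ and is not an Asplund
space. We use the following result of Argyros, Dodos and Kanellopoulos
\cite{ADK}. It is also the case of the identity operator in Dodos's
characterization \cite{D} of operators whose adjoints have non-separable
range.

\begin{thm}[Argyros, Dodos, Kanellopoulos]\label{adk}
A separable space with non-separable dual and without copies of $\ell^1$
contains a bounded family, indexed by the dyadic tree, which is weakly null
along every infinite antichain and converges weak* to a non-zero element of
the bidual along every branch.
\end{thm}

Here an {\em antichain} is a set of pairwise incomparable nodes. From now on,
$\Gamma$, $\T$, $b$ and $\nu$ are the objects attached in \S3 to the unit
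vector basis of $\ell^2$. In particular,
$\nu(S)^2=\sum_{t\in S}b(t)^2\le1$.

\begin{lem}\label{family}
There are $\delta>0$ and vectors $z_t\in U_E$, $t\in\T$, such that
\begin{itemize}
\item[\rm(a)] for each $\gamma\in\Gamma$ there is $z_\gamma'\in U_{E'}$ with
$z_\gamma'(z_t)\ge\delta$ for all $t\in\gamma$;
\item[\rm(b)] for $z'\in E'$ and $\ep>0$, the antichains in
$\{t:|z'(z_t)|\ge\ep\}$ have cardinality at most some finite number
$w(z',\ep)$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Theorem \ref{adk} to a suitable subspace of $E$, and scale the resulting
family $(\zeta_s)$ into $U_E$. Let $\Sigma_n$ be the set of dyadic branches
$\beta$ for which some $z'\in U_{E'}$ satisfies $z'(\zeta_{\beta|j})\ge1/n$
for all $j\ge n$. These sets cover the Cantor set, and they are closed by
weak* compactness. By Baire's theorem, there are $n$ and a node $s_0$ of level
at least $n$ such that $\Sigma_n$ contains all branches through $s_0$.

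For each $j$, code the elements of $D_j$ by distinct binary words of a common
positive length. Send $t\in\T$ to the dyadic node $s(t)$ formed by $s_0$
followed by the codes of the entries of $t$. This map preserves order and
incomparability. So $z_t=\zeta_{s(t)}$ satisfies (a) with $\delta=1/n$, and
$A=\{t:|z'(z_t)|\ge\ep\}$ contains no infinite antichain.

Suppose that $A$ contains arbitrarily large finite antichains. As $\T$ is
finitely branching, there is a branch $\gamma$ such that $A$ contains
arbitrarily large antichains above each node of $\gamma$. In particular, above
each node of $\gamma$ there is a member of $A\setminus\gamma$. Choosing such
members which leave $\gamma$ at increasing levels, we get an infinite
antichain in $A$. This contradiction proves (b).
\end{proof}

For a finitely supported $\phi\ge0$ on $\T$, define a weak* continuous
function on $U_{E'}$ by
\[
h_\phi(z')=\sum_j\Big(\sum_{|t|=j}\phi(t)\,|b(t)\,z'(z_t)|\Big)^2 .
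\]
The quantity $h_\phi^{1/2}$ is subadditive and positively homogeneous in
$\phi$. If $\phi$ and $\psi$ live on disjoint sets of levels, then
$h_{\phi+\psi}=h_\phi+h_\psi$. We shall build a set $\Phi$ on which
$h_\phi\le1$, but which is large enough to make $G_\Phi$ $c_0$-saturated. This
way of enlarging a norm is in the spirit of the interpolation method of
\cite{DFJP}.

An {\em average of size $N$} is a function
\[
\mu=\frac1N\sum_{l=1}^N\frac{S_l}{\nu(S_l)},\qquad
\{S_1,\dots,S_N\}\text{ admissible}.
\]
For one segment we have $h_{S/\nu(S)}(z')\le\max_{t\in S}|z'(z_t)|^2$. Nodes
from different members of an admissible family are incomparable. So at most
$w(z',\ep)$ of the segments $S_l$ meet $\{t:|z'(z_t)|\ge\ep\}$. It follows
that
\begin{equation}\label{avg}
h_\mu\le1\qquad\text{and}\qquad h_\mu(z')^{1/2}\le\ep+w(z',\ep)/N .
\end{equation}

A {\em string} is a finite or infinite sequence $(\mu_k)$ of averages,
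supported on successive intervals of levels, in which $\mu_k$ has size at
least $k$. Let $r\ge1$ be an integer. A finite string is {\em $r$-good} if
there are $\lambda_k\ge0$ with
\begin{equation}\label{good}
\sum_k\lambda_k^2=1\qquad\text{and}\qquad
\sum_k\lambda_k^2h_{\mu_k}\le r^{-2}\ \text{ on }U_{E'} .
\end{equation}
For an infinite string, (\ref{avg}) shows that $(h_{\mu_k})$ is bounded and
pointwise null, hence weakly null in $C(U_{E'})$. By Mazur's theorem,
{\em every infinite string has an $r$-good initial part}.

Let $\Phi_r$ consist of all functions $r\sum_k\lambda_k\mu_k$ such that
\begin{itemize}
\item $(\mu_k)$ is an $r$-good string supported on levels $\ge r$;
\item no proper initial part of $(\mu_k)$ is $r$-good;
\item $(\lambda_k)$ satisfies (\ref{good}).
\end{itemize}
Let $\Phi_0$ consist of the functions $S/\nu(S)$, and put
$\Phi=\bigcup_{r\ge0}\Phi_r$. Then
\begin{equation}\label{hbound}
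h_\phi\le1\qquad(\phi\in\Phi).
\end{equation}
Also $1/|b(t)|\le\sup_{\phi\in\Phi}\phi(t)\le|t|/|b(t)|$ for each node $t$. So
the space $F=G_\Phi$ is defined.

\begin{lem}\label{Fsat}
The space $F$ is $c_0$-saturated.
\end{lem}

\begin{proof}
We check the two conditions of Lemma \ref{lattice}.

(i) All averages belong to $W_2(\nu)$. By Lemma \ref{closure}, it suffices to
show that a pointwise limit $\phi$ of functions $\phi^i\in\Phi_{r_i}$ is a
finite linear combination of limits of averages. If $(r_i)$ is unbounded, then
$\phi=0$. If $r_i=0$ infinitely often, there is nothing to prove. So we may
assume that $r_i=r\ge1$ for all $i$. Write
$\phi^i=r\sum_k\lambda_k^i\mu_k^i$, where $\lambda_k^i$ and $\mu_k^i$ are zero
beyond the end of the string.

Only finitely many averages are supported below a given level. After a
diagonal argument, we may therefore assume the following for each $k$: the
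sequence $(\lambda_k^i)_i$ converges, $(\mu_k^i)_i$ converges pointwise, and
either $(\mu_k^i)_i$ is eventually constant or the top level of $\mu_k^i$
tends to infinity.

Suppose that for every $k$, $(\mu_k^i)_i$ is eventually equal to some
$\mu_k\ne0$. Then $(\mu_k)$ is an infinite string, so it has an $r$-good
initial part. For large $i$ this is a proper initial part of the string
defining $\phi^i$, which is impossible. Hence there is $k_0$ such that
$\mu_{k_0}^i$ is eventually zero or has top level tending to infinity. In both
cases $\sum_{k>k_0}\lambda_k^i\mu_k^i\to0$ pointwise. Thus
$\phi=r\sum_{k\le k_0}\lim_i\lambda_k^i\mu_k^i$, as required.

(ii) Let $(y_n)$ be a normalized block sequence in $F$, supported on the
intervals $I_n$, and put $f_n(\gamma)=\gamma|y_n|$. Since
$\Phi_0\subseteq\Phi$,
\begin{equation}\label{fn}
f_n(\gamma)\le\nu(\gamma[I_n]).
\end{equation}
By (\ref{tails}), $f_n\to0$ pointwise. If $(f_n)$ is thin, Lemma \ref{thin}
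provides the required vectors.

Suppose that $(f_n)$ is not thin. Then for some $\ep>0$, the sets
$\{f_n\ge\ep\}$ contain $(\min I_n)$-diagonal subsets of unbounded
cardinality. Passing to a subsequence, we may assume that the $n$th set
contains one of cardinality at least $n$. Cut its branches down to the levels
in $I_n$, and form the corresponding average $\mu_n$. Since $\nu\le1$, we have
$\mu_n|y_n|\ge\ep$. Every tail of $(\mu_n)$ is a string.

Given $r$, take a tail supported on levels $\ge r$, its shortest $r$-good
initial part $(\mu_n)_{n\in J}$, and coefficients $(\lambda_n)_{n\in J}$ as in
(\ref{good}). Put $u_r=\sum_{n\in J}\lambda_ny_n$. As
$r\sum_{n\in J}\lambda_n\mu_n\in\Phi_r$,
\[
\|u_r\|\ge r\sum_{n\in J}\lambda_n^2\,\mu_n|y_n|\ge r\ep .
\]
On the other hand, (\ref{fn}) and the Cauchy--Schwarz inequality give
\[
\gamma|u_r|\le\sum_{n\in J}\lambda_n\nu(\gamma[I_n])
\le\Big(\sum_{t\in\gamma}b(t)^2\Big)^{1/2}\le1\qquad(\gamma\in\Gamma).
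\]
So the unit vectors $v_j=u_{2^j}/\|u_{2^j}\|$ satisfy
$\sum_{j\ge1}\gamma|v_j|\le1/\ep$ for all $\gamma$.
\end{proof}

\begin{thm}\label{asp}
Let $E$ be a non-Asplund space which does not contain $\ell^1$, for instance
$E=JH$. Then there is a $c_0$-saturated space $F$ with an unconditional basis
such that $E\ten F$ contains a copy of $\ell^2$.
\end{thm}

\begin{proof}
Take $F$ as above, and put $R_j=\sum_{|t|=j}b(t)\,z_t\otimes e_t$. Let
$a=(a_j)$ be finitely non-zero. As an operator from $E'$ to $F$, the tensor
$\sum a_jR_j$ sends $z'\in U_{E'}$ to the vector $y$ with
$y(t)=a_{|t|}b(t)z'(z_t)$. By the Cauchy--Schwarz inequality and
(\ref{hbound}),
\[
\phi|y|\le\|a\|_2\,h_\phi(z')^{1/2}\le\|a\|_2\qquad(\phi\in\Phi).
\]
For $z'=z_\gamma'$ we have $\|y\|\ge\gamma|y|\ge\delta\sum_j|a_j\gamma(j)|$.
Taking the supremum over $\gamma$ and using (\ref{norming}), we conclude that
\[
\frac\delta2\|a\|_2\le\Big\|\sum_ja_jR_j\Big\|\le\|a\|_2 . \qedhere
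\]
\end{proof}

Dropping the standing assumptions on $E$, we can summarize what may replace
polyhedrality in Leung's theorem.

\begin{cor}
For a Banach space $E$, each of the following implies the next.
\begin{itemize}
\item[\rm(1)] Every separable subspace of $E$ has an LFC bump.
\item[\rm(2)] $E\ten F$ is $c_0$-saturated for every $c_0$-saturated $F$.
\item[\rm(3)] $E$ is a $c_0$-saturated Asplund space.
\end{itemize}
Condition {\rm(3)} does not imply {\rm(2)}, even if $E$ has an unconditional
basis.
\end{cor}

\begin{proof}
Corollary \ref{pos} shows that (1) implies (2). Under (2), the choice $F=\R$
shows that $E$ is $c_0$-saturated, so it does not contain $\ell^1$. By Theorem
\ref{asp}, it is an Asplund space. Finally, apply Theorem \ref{sep}(b) to
$X=\ell^2$. The resulting space $G$ fails (2). It satisfies (3), because an
unconditional basis of a space not containing $\ell^1$ is shrinking.
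\end{proof}

These results do not give an exact description of the spaces satisfying (2).
We know of no separable one which fails to be isomorphically polyhedral.

\medskip
\noindent{\em Question}: Does (2) imply (1)? Must a separable space satisfying
(2) be isomorphically polyhedral?

\end{document}
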